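\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bhi}{\beta^{hi}}
\DeclareMathOperator{\dv}{div}

\title{Exact Temperature Accelerated Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aristoff and Leli\`evre proved that an idealized form of temperature
accelerated dynamics (TAD) reproduces the law of the metastable dynamics.
Their theorem assumes that a quasistationary distribution is reached in finite
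time, and their idealized algorithm uses the unknown exit rates. We obtain the
same conclusion without these idealizations, for an algorithm whose ingredients
are explicit. The result holds at fixed temperature, in any dimension, and for
both overdamped and underdamped Langevin dynamics. For Morse potentials whose
lowest saddle points are known, the work per transition is at most
$\beta^{\eta}$ for any $\eta>0$, where $\beta$ is the inverse temperature. We
also show that the practical algorithm of Aristoff and Leli\`evre can give
hitting times of the wrong exponential order.
\end{abstract}

\section{Introduction}

Let $V:\R^d\to\R$ be smooth. We study the overdamped Langevin dynamics
\begin{equation}\label{over}
dq_t=-\nabla V(q_t)\,dt+\sqrt{2\beta^{-1}}\,dW_t
\end{equation}
and the Langevin dynamics with friction $\gamma>0$,
\begin{equation}\label{under}
dq_t=p_t\,dt,\qquad
dp_t=-\nabla V(q_t)\,dt-\gamma p_t\,dt+\sqrt{2\gamma\beta^{-1}}\,dW_t .
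\end{equation}
We write $X_t=q_t$ or $X_t=(q_t,p_t)$, and assume there is no explosion. Let
$S(x)$ be the index of the basin of attraction of $\dot q=-\nabla V(q)$ that
contains $q$. For large $\beta$, the {\em metastable dynamics}
$S(X_t)_{t\ge0}$ is constant over exponentially long intervals. Temperature
accelerated dynamics (TAD), due to S\o rensen and Voter~\cite{SV}, skips these
intervals. It observes exits at a smaller inverse temperature $\bhi$ and
rescales their times by Arrhenius factors, producing a path $\hat S(t)$.

Aristoff and Leli\`evre~\cite{AL} analyzed TAD for~\eqref{over}. Their main
theorem, \cite[Theorem~3.6]{AL}, states that $\hat S(t)_{t\ge0}$ and
$S(X_t)_{t\ge0}$ have the same law under four idealizations. With their labels,
these are:
\begin{itemize}
\item[(A1)] after a fixed decorrelation time in a basin, the law of $X_t$ is
exactly the quasistationary distribution (QSD);
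\item[(I1)] the high temperature QSD is sampled exactly;
\item[(I2)] the dynamics restarts from the true low temperature exit
distribution;
\item[(I3)] times are rescaled by the true ratios $\Theta_i$ of the exit rates
at the two temperatures.
\end{itemize}
The last two require the quantities one is trying to simulate. The practical
algorithm of~\cite{AL}, called {\em modified TAD}, does without these
idealizations. It is supported by \cite[Theorem~4.1]{AL}, which says that in
dimension one $\Theta_i$ is asymptotic to the Arrhenius factor.

The exit rates have since been computed in higher dimensions, under
nondegeneracy and geometric assumptions, by Di Ges\`u, Leli\`evre, Le Peutrec
and Nectoux~\cite{DLLN}, and for saddle points on the boundary by Leli\`evre,
Le Peutrec and Nectoux~\cite{LLN}. These results justify (I3) up to a power of
the temperature. The other accelerated dynamics also have errors. That of
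hyperdynamics is exponentially small at low temperature~\cite{LN}. Parallel
replica dynamics is exact once the QSD is reached~\cite{LLLP}, and gains at
most the number of processors.

Here we remove all four idealizations and keep the conclusion of
\cite[Theorem~3.6]{AL}. This cannot be done for modified TAD, even
asymptotically: Proposition~\ref{fail} gives a two dimensional example in which
it shortens a hitting time by an exponential factor. We therefore change both
its decorrelation step and its exit step, and call the result {\em exact TAD}.
We prove the following, for both~\eqref{over} and~\eqref{under}.
\begin{itemize}
\item The output of exact TAD has the law of $S(X_t)_{t\ge0}$
(Theorem~\ref{exact}). No limit is taken, and nothing is assumed about the
saddle points or the regularity of the basins. The parameters need only satisfy
pointwise inequalities.
\item Given the lower bound on the barriers that modified TAD uses, exact TAD
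is as fast as modified TAD on the exponential scale, even if the critical
points are degenerate. Lowering $\bhi$ now costs no accuracy, so it can be made
exponentially faster (Theorem~\ref{cost}(i)).
\item If $V$ is a Morse function and the lowest saddle points of each basin are
known, then for every $\eta>0$ the work per transition is at most $\beta^\eta$
for large $\beta$, whatever the dimension (Theorem~\ref{cost}(ii)).
\end{itemize}

The idea is to replace absorption at the boundary of a basin by a killing rate
inside it, chosen so that the law of the killed process is known in closed
form. One can then jump directly to the killing time and position, and resume
the true dynamics from there. Several ingredients are borrowed. Designing a
killing rate to obtain a prescribed QSD is the basis of quasistationary Monte
Carlo~\cite{WKRS}. Sampling the residual of an explicit kernel goes back to
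Green's function Monte Carlo~\cite{KLV}. Our decorrelation step is a splitting
in the sense of Nummelin~\cite{Num}, built from the gauge transformation used
in~\cite{BR}, and it plays the role of the strong quasistationary times
of~\cite{DM}. What we add is an explicit killed process that survives about as
long as the true process stays in the basin.

Section~\ref{sec:alg} discusses modified TAD and defines exact TAD.
Section~\ref{sec:exact} proves exactness, and Section~\ref{sec:cost} estimates
the cost. Throughout, $\beta$ refers to the low temperature. As in~\cite{AL},
we take for granted that trajectories can be simulated in continuous time.

\section{Modified TAD and exact TAD}\label{sec:alg}

\subsection{Modified TAD}

We recall \cite[Algorithm~2.5]{AL}. The {\em decorrelation step}
runs~\eqref{over} until it has spent an uninterrupted time $T_{corr}$ in one
basin $D$. Let $x_0$ be the minimum in $D$, and split $\partial D$ into pieces
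$\partial D_i$ attached to the saddle points $x_i$. The {\em exit step}
repeatedly starts the high temperature dynamics from its QSD $\nu^{hi}$ and
runs it until it leaves $D$. If $T_i^{hi}$ is the total simulated time at the
first exit through $\partial D_i$, the smallest of the times
\[
T_i^{lo}=T_i^{hi}\,e^{(\beta-\bhi)(V(x_i)-V(x_0))}
\]
is added to the clock. The next decorrelation step starts from the
corresponding high temperature exit point. Given a lower bound $E_{min}$ for
the barriers, the search can be stopped, with no effect on its outcome, at time
\begin{equation}\label{Tstop}
T_{stop}=e^{-(\beta-\bhi)E_{min}}\min_i T_i^{lo}.
\end{equation}

Consider $V(q)=\sin^2q_1+A\sin^2q_2$ on $\R^2$. Its basins are squares arranged
in rows, and we let the $\partial D_i$ be their sides. Start at the origin. Let
$\sigma$ and $\hat\sigma$ be the first times at which $S(X_t)$ and $\hat S(t)$
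indicate a basin in another row.

\begin{proposition}\label{fail}
Fix $r>1$ and numbers $A,a$ with $1+A/r<a<A$. Run modified TAD with
$\bhi=\beta/r$, with exact samples of $\nu^{hi}$, and with
$1\le T_{corr}\le e^{o(\beta)}$. Then, as $\beta\to\infty$,
\[
\PP(\hat\sigma\le e^{a\beta})\to1\qquad\text{and}\qquad
\PP(\sigma\le e^{a\beta})\to0 .
\]
This remains true if the Arrhenius factors are replaced by the exact ratios
$\Theta_i$.
\end{proposition}

\begin{proof}
The two coordinates are independent one dimensional diffusions, with barriers
$1$ and $A$. The claim about $\sigma$ is the Arrhenius law~\cite{FW}.

We have $\nu^{hi}=\nu_1\otimes\nu_2$. By \cite[Theorem~3.1]{AL}, the high
temperature exits through the vertical and horizontal sides form independent
Poisson processes, with rates $e^{-\bhi+o(\beta)}$ and $e^{-A\bhi+o(\beta)}$.
At an exit through a vertical side, $q_2$ has law $\nu_2$, independently of the
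times. After either rescaling the rates become $e^{-\beta+o(\beta)}$ and
$e^{-A\beta+o(\beta)}$. So the exit step selects a vertical side with
probability tending to one, and adds $e^{\beta+o(\beta)}$ to the clock on
average.

Fix a small $\eta>0$. The principal eigenfunction, normalized at the minimum,
is bounded and tends to $1$ locally uniformly \cite[Lemmas~4.3--4.4]{AL}. Hence
$\nu_2([\frac\pi2-2\eta,\frac\pi2-\eta])\ge c_\eta e^{-A\bhi}$. From this
interval, the low temperature coordinate $q_2$ exceeds $\frac\pi2$ at time $1$
with probability at least $e^{-C\eta^2\beta}$, by Lemma~\ref{test} below. Thus
an exit step and the following decorrelation step change the row with
probability at least $e^{-A\bhi-o(\beta)}$.

From any point, $X_t$ comes close to a minimum within a time depending only on
$\eta$ with probability at least $e^{-\eta\beta}$. It then stays in that basin
for time $T_{corr}$ with probability tending to one~\cite{FW}. So a
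decorrelation step lasts $e^{o(\beta)}$ on average. Summing over the steps
before $\hat\sigma$ gives $\E\hat\sigma\le e^{\beta+A\bhi+o(\beta)}$, and
Markov's inequality concludes.
\end{proof}

The error comes from dropping (I2). Atypical exit points are exponentially rare
at both temperatures, but with different exponents. Restarting at the saddle
point would avoid this particular effect, but not the error in the Arrhenius
factors.

\subsection{Exact TAD}\label{sec:def}

We treat the two dynamics together. For~\eqref{over} put $x=v=q$, $H=V$ and
$\gamma=1$. For~\eqref{under} put $x=(q,p)$, $v=p$ and $H=V+|p|^2/2$. In both
cases $n$ is the dimension of $x$, $b$ is the drift, and $\eps=\gamma/\beta$.
We write $x\in D$ when $q\in D$, and identify critical points of $V$ with zeros
of $b$. Set
\[
\pi=e^{-\beta H},\qquad L^*\varphi=-\dv(b\varphi)+\eps\Delta_v\varphi,\qquad
\hat Lf=\pi^{-1}L^*(\pi f).
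\]
Since $L^*\pi=0$, the operator $\hat L$ has no zeroth order term, and
\begin{equation}\label{chain}
\hat L\,F(g)=F'(g)\hat Lg+\eps F''(g)|\nabla_vg|^2 .
\end{equation}
Fix a basin $D$ with minimum $x_0$. Let $B_\ell$ be the closed ball of radius
$\ell$ about $x_0$, where $\beta^{-1/2}\le\ell\le1$.

\medskip\noindent{\bf Parameters of the exit step.}
These are a compact set $\Omega$ of points of $D$, a smooth function $g>0$
defined near $\Omega$, and numbers $c,\delta\in(0,1]$. We call them
{\em admissible} if
\begin{itemize}
\item[(C1)] $g\ge1$ on $\partial\Omega$;
\item[(C2)] $\hat Lg+cg\le c\delta\,1_{\{g\le\delta/2\}}$ on $\Omega$;
\item[(C3)] $\{x\in\Omega:g(x)<\delta\}$ is a nonempty subset of $B_\ell$, and
$B_{C_*\ell}$ lies in $D$.
\end{itemize}
Here $C_*=C_*(d,\gamma)$ is the constant of Lemma~\ref{test}. For $t\ge0$
define
\[
\Lambda_t=\min(1,\delta e^{ct}),\qquad \lambda_t=\frac{6c\delta}{\Lambda_t},
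\qquad f_t=\Big(1-\frac g{\Lambda_t}\Big)_+^3\,1_\Omega,\qquad
Z_t=\int f_t\pi .
\]
By (C1), $f_t$ is $C^2$. By~\eqref{chain},
$\hat Lf_t-\partial_tf_t\ge-3(1-g/\Lambda_t)_+^2(\hat Lg+cg)/\Lambda_t$ on
$\Omega$. Since $1-g/\Lambda_t\ge\frac12$ where $g\le\delta/2$, condition (C2)
gives
\begin{equation}\label{sub}
0\le\partial_tf_t\le\hat Lf_t+\lambda_tf_t .
\end{equation}
As $\int(\hat Lf_t)\pi=0$, the function
\[
\rho_t=(\hat Lf_t+\lambda_tf_t)\,\pi/(\lambda_tZ_t)
\]
is a probability density. It can be sampled by rejection without knowing $Z_t$.

\medskip\noindent{\bf Parameters of the decorrelation step.}
Let $b_0=0$ and $A=V$ for~\eqref{over}. Let $b_0=(p,0)$ and
$A=p\cdot\nabla V+\gamma|p|^2/2$ for~\eqref{under}. Then $b$ is $b_0$ plus the
force $-\nabla_vA$ acting on $v$. Let $\Gamma_t(y,x)$ be the Gaussian
transition density of the dynamics with $b$ replaced by $b_0$, and put
\[
\Gamma_*=\tfrac12\min_{x,y\in B_\ell}\Gamma_1(y,x),\qquad
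\chi(s)=s\,(1-\Gamma_*/s)_+^3,\qquad
w=\frac{|\nabla_vA|^2}{4\eps}-\frac{\Delta_vA}2-\frac{b_0\cdot\nabla A}{2\eps}.
\]
Let $\bar w$ be an upper bound for $w$ on $B_{C_*\ell}$. For $y\in B_\ell$ and
$0<t\le1$ define
\begin{equation}\label{phiy}
\varphi^y_t(x)=e^{-\bar wt-(A(x)-A(y))/2\eps}\,\chi(\Gamma_t(y,x)),\qquad
\kappa^y=\bar w-w+\eps\,\frac{\chi''(\Gamma_t)}{\chi(\Gamma_t)}\,
|\nabla_v\Gamma_t|^2 ,
\end{equation}
with $\kappa^y=\infty$ where $\varphi^y=0$. Finally choose $p_*>0$ with
$p_*f_0\pi\le\varphi_1^y$ for all $y\in B_\ell$. This is possible by (C3).

Such parameters are chosen for each basin in which we wish to accelerate the
dynamics. We assume that the balls $B_\ell$ form a locally finite family.

\begin{algorithm}[Exact TAD]\label{alg}
Start from $X_0$ and iterate the following.

\smallskip\noindent{\bf Decorrelation step.} During this step the clock follows
the simulation, and $\hat S=S(X)$.
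\begin{enumerate}
\item Evolve $X$ until it is in the ball $B_\ell$ of some basin $D$. Call its
position $y$.
\item Evolve $X$ for one more unit of time, obtaining a path
$(x_t)_{0\le t\le1}$. With probability
\begin{equation}\label{accept}
\exp\Big(-\int_0^1\kappa^y(t,x_t)\,dt\Big)\,
\frac{p_*\,(f_0\pi)(x_1)}{\varphi_1^y(x_1)}\qquad(\text{where }0/0=0)
\end{equation}
go to the exit step. Otherwise return to Step~1.
\end{enumerate}

\noindent{\bf Exit step.} Set $T=0$.
\begin{enumerate}\setcounter{enumi}{2}
\item Advance $T$ to the next point of a Poisson process of intensity
$\lambda_t\,dt$, and draw $Y\sim\rho_T$.
\item With probability
$\partial_tf_T(Y)/(\hat Lf_T+\lambda_Tf_T)(Y)$ return to Step~3.
\item Otherwise advance the clock by $T$, with $\hat S=S(D)$ during that time.
Set $X=Y$ and return to Step~1.
\end{enumerate}
\end{algorithm}

\begin{itemize}
\item {\bf The high temperature.} For~\eqref{over}, the basic choice is
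\begin{equation}\label{gTAD}
g=e^{(\beta-\bhi)(V-V(x_0)-E)},\qquad \Omega=\{x\in D:V\le V(x_0)+E\},
\end{equation}
with $E$ below the lowest barrier. Then $(1-g)\pi$ is the difference of the low
and high temperature Boltzmann factors, normalized to agree on
$\partial\Omega$. We have
\[
\hat Lg=(1-\bhi/\beta)(\Delta V-\bhi|\nabla V|^2)\,g ,
\]
so (C2) is an inequality on the first two derivatives of $V$. It holds with
$\delta$ close, on the exponential scale, to the factor in~\eqref{Tstop}. The
high temperature enters through its Boltzmann factor, and the exit step runs no
trajectory.

\item {\bf The role of the QSD.} Once $\Lambda_t=1$, the density $f_t\pi/Z_t$
no longer depends on $t$. It is a QSD for the dynamics killed at rate
$\lambda_t+\hat Lf_t/f_t$. Its eigenvalue $6c\delta$ and its exit law $\rho_t$
are explicit, so nothing has to be extrapolated. The point $Y$ still lies in
$D$. The actual crossing of $\partial D$, with all its recrossings, is
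simulated in the decorrelation step.
\end{itemize}

\section{Mathematical analysis of exact TAD}\label{sec:exact}

This section proves the following theorem.

\begin{theorem}\label{exact}
Let $X_t$ solve~\eqref{over} or~\eqref{under}. Let $\hat S(t)$ be produced by
Algorithm~\ref{alg}, with admissible parameters and the same initial condition.
Then the two can be coupled so that, almost surely,
\[
\hat S(t)=S(X_t)\qquad\text{for all }t\ge0 .
\]
In particular, $\hat S(t)_{t\ge0}$ and $S(X_t)_{t\ge0}$ have the same law.
\end{theorem}

We begin by showing that a subsolution of the Fokker--Planck equation is the
density of a killed process.

\begin{lemma}\label{kill}
Let $\varphi\ge0$ be a compactly supported function on $[s,t]\times\R^n$ which
is continuous and, piecewise in time, of class $C^{1,2}$. Suppose that
$r=L^*\varphi-\partial_t\varphi$ is nonnegative, and vanishes where $\varphi$
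does. Put $\kappa=r/\varphi$, with $\kappa=\infty$ where $\varphi=0$. Then for
bounded measurable $F$,
\[
\int\varphi_s(x)\,\E\Big[F(X_t)\,e^{-\int_s^t\kappa(u,X_u)\,du}\,\Big|\,
X_s=x\Big]dx=\int F\varphi_t .
\]
If $\int_s^t\kappa(u,X_u)\,du<\infty$, then $(u,X_u)$ is in the support of
$\varphi$ for all $u\in[s,t]$.
\end{lemma}

\begin{proof}
The last claim follows from the continuity of paths. It allows us to change $b$
outside a large ball, so we assume that $b$ has compact support.

For each Brownian path, $X_s\mapsto X_t$ is a diffeomorphism with Jacobian
$\exp\int_s^t\dv b(X_u)\,du$. The path $Y_u=X_{t-u}$ solves the equation with
drift $-b$, driven by the reversed Brownian motion. Let
$\kappa_m=\min(\kappa,m)$ and
\[
e_u=\exp\Big(-\int_0^u\big[\dv b(Y_{u'})+\kappa_m(t-u',Y_{u'})\big]du'\Big).
\]
Change variables from $X_s$ to $X_t$. The left side of the claim, with
$\kappa_m$ in place of $\kappa$, becomes
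$\int F(y)\,\E[\varphi_s(Y_{t-s})e_{t-s}\mid Y_0=y]\,dy$. It\^o's formula for
$\varphi_{t-u}(Y_u)e_u$ gives
\[
\E[\varphi_s(Y_{t-s})e_{t-s}\mid Y_0=y]=\varphi_t(y)
+\int_0^{t-s}\E\big[(r-\kappa_m\varphi)(t-u,Y_u)\,e_u\mid Y_0=y\big]du .
\]
The last term is nonnegative. By the same change of variables, its integral in
$y$ is at most $\iint(r-\kappa_m\varphi)$. This tends to $0$ as $m\to\infty$,
by dominated convergence.
\end{proof}

The next lemma replaces (A1).

\begin{lemma}\label{test}
Let $x_0$ be any critical point, let $\beta^{-1/2}\le\ell\le1$, and let
$X_0=y\in B_\ell$. There is $C_*=C_*(d,\gamma)$ such that:
\begin{itemize}
\item[(i)] $\varphi_t^y$ is supported in $B_{C_*\ell}$ for $0<t\le1$, and
$\kappa^y\ge0$;
\item[(ii)] $\E\big[F(X_1)\exp(-\int_0^1\kappa^y(t,X_t)\,dt)\big]
=\int F\varphi_1^y$ for bounded measurable $F$;
\item[(iii)] one can choose $\bar w$ so that
$\varphi_1^y\ge\beta^{n/2}e^{-C\beta\ell^2}$ on $B_\ell$, where $C$ depends
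only on $d$, $\gamma$ and a bound for $\nabla^2V$ on $B_{C_*\ell}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Gamma_t(y,x)=c_0\beta^{n/2}t^{-k}\exp(-\beta Q_t(x-m_t))$, with
$k=d/2$ or $2d$ and $|m_t-x_0|\le2\ell$. The quadratic forms $Q_t$ satisfy
$Q_t(z)\ge|z|^2/(Ct)$ for $t\le1$, and $Q_1(z)\le C|z|^2$. Hence
$\Gamma_*\ge\frac12c_0\beta^{n/2}e^{-C\beta\ell^2}$, and $\Gamma_t\ge\Gamma_*$
implies
\[
|x-m_t|^2\le Ct\big(\ell^2+\beta^{-1}\log(2/t)\big)\le C\ell^2 .
\]
Also $\chi''(s)=6\Gamma_*^2(s-\Gamma_*)_+/s^4\ge0$. This proves (i). On
$B_{C_*\ell}$, both $|A-A(x_0)|/\eps$ and $|w|$ are at most $C\beta\ell^2$.
Since $\chi(2\Gamma_*)=\Gamma_*/4$, we get (iii).

A direct computation gives
\[
L^*(e^{-A/2\eps}\psi)=e^{-A/2\eps}
\big(-b_0\cdot\nabla\psi+\eps\Delta_v\psi-w\psi\big).
\]
Since $\partial_t\Gamma=-b_0\cdot\nabla\Gamma+\eps\Delta_v\Gamma$, it follows
that $L^*\varphi^y-\partial_t\varphi^y$ equals $\kappa^y\varphi^y$ where
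$\varphi^y>0$, and vanishes elsewhere. So Lemma~\ref{kill} applies on $[s,1]$
for each $s>0$. As $s\to0$, the total variation distance between the law of
$X_s$ and $\Gamma_s(y,x)\,dx$ tends to zero by Girsanov's theorem, because
$b-b_0$ acts only on $v$. Also $\|\varphi_s^y-\Gamma_s(y,\cdot)\|_{L^1}\to0$,
because $0\le\Gamma-\chi(\Gamma)\le\min(\Gamma,3\Gamma_*)$ and $\Gamma_s$
concentrates at $y$. Letting $s\to0$ gives (ii).
\end{proof}

The third lemma replaces (I1)--(I3).

\begin{lemma}\label{exit}
Suppose $X_0$ has density $f_0\pi/Z_0$. There is a randomized stopping time
$\zeta$ such that $X_t\in\Omega$ for $t\le\zeta$, and $(\zeta,X_\zeta)$ has the
law of the pair $(T,Y)$ used in Step~5.
\end{lemma}

\begin{proof}
Put $a_t=\exp(-\int_0^t\lambda_s\,ds)$ and
$r_t=(\hat Lf_t+\lambda_tf_t-\partial_tf_t)\pi$. Then $r_t\ge0$
by~\eqref{sub}, and $\int r_t=\lambda_tZ_t-Z_t'$. If Steps~3--4 were repeated
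forever, the pairs passed on to Step~5 would form a Poisson process of
intensity $r_t(x)\,dt\,dx/Z_t$. Its first point $(T,Y)$ has density
\begin{equation}\label{lawTY}
\frac{r_t(x)}{Z_t}\exp\Big(-\int_0^t\Big(\lambda_s-\frac{Z_s'}{Z_s}\Big)ds\Big)
=\frac{a_t\,r_t(x)}{Z_0}.
\end{equation}
This has mass one, since $a_tZ_t\to0$.

Now $\varphi_t=a_tf_t\pi/Z_0$ satisfies
$L^*\varphi-\partial_t\varphi=a_tr_t/Z_0$, which vanishes where $\varphi$ does.
Let $\kappa$ be as in Lemma~\ref{kill}. Let $\zeta$ be the first time at which
$\int_0^t\kappa(u,X_u)\,du$ reaches an independent exponential variable of mean
one. The process stays in $\Omega$ up to time $\zeta$. For $F\ge0$,
Lemma~\ref{kill} gives
\[
\E F(\zeta,X_\zeta)\ge\int_0^\infty\E\Big[(F\kappa1_{\{\kappa<\infty\}})(t,X_t)
\,e^{-\int_0^t\kappa}\Big]dt=\iint F\,\frac{a_tr_t}{Z_0}.
\]
Both sides are integrals of $F$ against probability measures, so they are
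equal. Compare with~\eqref{lawTY}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Along a true trajectory, perform Steps~1--2 with independent coins. After each
successful test, wait for the time $\zeta$ of Lemma~\ref{exit} and then return
to Step~1.

Condition on everything up to the start of a test, at the point $y$. If the
test succeeds, the path has stayed in $B_{C_*\ell}$, so its label was $S(D)$
throughout the test. By Lemma~\ref{test}(ii) and~\eqref{accept},
\begin{equation}\label{success}
\PP(\text{success},\ x_1\in dx)=p_*f_0(x)\pi(x)\,dx .
\end{equation}
Given success, $x_1$ therefore has density $f_0\pi/Z_0$. By the Markov property
and Lemma~\ref{exit}, the label remains $S(D)$ for a further time $\zeta$. The
joint law of this time and the final position is that of $(T,Y)$. If the test
fails, the algorithm follows the true dynamics.

Thus the duration, the path of labels and the final position between two
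successive visits to Step~1 have the same conditional law for the algorithm as
for the true trajectory. Each such duration is at least $1$, so these pieces
cover $[0,\infty)$. Coupling them one after another proves the theorem.
\end{proof}

\begin{remark}
The proof does not use that $D$ is a basin. The theorem holds for any Borel
function $S$ which is constant on each of the sets $\Omega\cup B_{C_*\ell}$.
\end{remark}

\section{Estimates for the cost at low temperature}\label{sec:cost}

\subsection{Statement of the main result}

We now construct admissible parameters that make the algorithm fast. Assume:
\begin{itemize}
\item[(B1)] $V$ has finitely many critical points, at least two of which are
local minima;
\item[(B2)] $\nabla^2V$ is bounded, $V\to\infty$ at infinity, and $|\nabla V|$
is bounded away from $0$ outside a compact set.
\end{itemize}
Fix the initial point. For a basin $D$ with minimum $x_0$, let
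$\Delta_D=\min_{\partial D}V-V(x_0)>0$, and let $T_D(t)$ be the expected time
that $X$ spends in $D$ before time $t$.

Let $\mathcal C(t)$ be the expected work needed to produce $\hat S$ on $[0,t]$.
We count the simulated time in the decorrelation steps, plus the number of
trials in the rejection sampling of the densities $\rho_T$. A trial uses one
draw from an explicit envelope, and one evaluation of that envelope and of $g$
and its first two derivatives.

\begin{theorem}\label{cost}
Assume (B1)--(B2), consider~\eqref{over} or~\eqref{under}, and let $\eta>0$.
\begin{itemize}
\item[(i)] Let $0<E_D\le\Delta_D$ and $0<\theta<1$. There is $\beta_0$ such
that, whenever $\beta_0\le\bhi\le\theta\beta$, the parameters of
Section~\ref{sec:i} are admissible and
\[
\mathcal C(t)\le e^{\eta\beta}\Big(1+\sum_De^{-(\beta-\bhi)E_D}\,T_D(t)\Big)
\qquad\text{for all }t\ge0 .
\]
\item[(ii)] Suppose that $V$ is a Morse function, and that its minimum on each
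$\partial D$ is attained only at saddle points of index one. For large $\beta$,
the parameters of Section~\ref{sec:ii} are admissible and
\[
\mathcal C(t)\le\beta^{\eta}\Big(1+\sum_De^{-\beta\Delta_D}\,T_D(t)\Big)
\qquad\text{for all }t\ge0 .
\]
\end{itemize}
\end{theorem}

The factor in (i) is that of~\eqref{Tstop}. We may also keep $\bhi=\beta_0$
fixed, which yields a factor of order $e^{-\beta E_D}$. In (ii),
$e^{\beta\Delta_D}$ is the Eyring--Kramers time scale of a visit to $D$
\cite{BEGK,LLN}. In this sense the work is $\beta^\eta$ per transition. The
parameters in (ii) are built from the lowest saddle points and the paths
descending from them, and evaluating $g$ involves a one dimensional integral
along each path.

\begin{remark}
If the barriers are unknown, the lowest saddle points can be sought once per
basin by the usual high temperature search. A search of length $T$ from the QSD
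misses $\partial D_i$ with probability $e^{-k_iT}$, where $k_i$ is the high
temperature exit rate \cite[Proposition~3.9]{AL}. By Theorem~\ref{exact}, the
total variation error on the whole half-line $t\ge0$ is then at most the
probability that the searches lead to inadmissible parameters. It does not grow
with the number of transitions.
\end{remark}

\subsection{Preliminary estimates}

We write $\lesssim$ for an inequality up to a constant independent of $\beta$,
$\bhi$ and $t$, and $\asymp$ when it holds both ways. Let
$L=b\cdot\nabla+\eps\Delta_v$. Put $U=V$ for~\eqref{over}. For~\eqref{under} we
use the standard modified energy $U=H+\alpha p\cdot\nabla V$, which satisfies
\[
b\cdot\nabla U=-\gamma|p|^2+\alpha\big(p\cdot\nabla^2V\,p-|\nabla V|^2
-\gamma p\cdot\nabla V\big).
\]
Given $\theta\in(0,1)$, for small $\alpha>0$ there is $c_1>0$ such that, for
both dynamics,
\begin{equation}\label{U}
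b\cdot\nabla U+\theta\gamma|\nabla_vU|^2\le-c_1|b|^2,\qquad
LU\le-c_1|b|^2+C/\beta .
\end{equation}
In this subsection we normalize $\min V=0$. Then $|\nabla V|^2\lesssim V$, so
$U\asymp H\ge0$ for small $\alpha$. Let $\tau$ be the duration of Step~1, with
the same $\ell$ in all basins.

\begin{lemma}\label{hit}
(i) For fixed small $\ell$ and large $\beta$, we have
$\E_x\tau\lesssim e^{C\beta\ell^2}(1+U(x))$, with $C$ independent of $\ell$.
(ii) If $V$ is Morse and $\ell\sqrt\beta$ is a large enough constant, then
$\E_x\tau\lesssim(1+U(x))\log\beta$.
\end{lemma}

\begin{proof}
(i) For each critical point $z$ which is not a local minimum, choose $z'$
within distance $\ell/2$ of $z$ with $U(z')<U(z)$. Choose $\ell'<\ell/2$ so
small that the maximum of $U$ on $B(z',\ell')$ is less than its minimum on
$B(z'',\ell')$, for every critical point $z''$ with $U(z'')\ge U(z)$.

Outside the balls of radius $\ell'$ about the critical points, \eqref{U} gives
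$LU\le-c'<0$. So one of these balls is reached in mean time $\lesssim1+U(x)$,
and until then $U(X_t)$ is a nonnegative supermartingale. From $B(z,\ell')$,
the process is in $B(z',\ell')$ at time $1$ with probability at least
$e^{-C\beta\ell^2}$, by Lemma~\ref{test}. By the supermartingale property, with
probability bounded below, the next ball it reaches has a center lower than
$z$. A bounded number of such descents leads to a minimum. Each attempt takes a
bounded mean time, which proves (i).

(ii) At each minimum $x_0$, choose a positive definite quadratic form $Q$ in
$x-x_0$ with $b\cdot\nabla Q\le-c'Q$ nearby. Then
$L\log(1+\beta Q)\le-c'/2$ in a fixed neighborhood of $x_0$, outside $B_\ell$.

Every other critical point $z$ is hyperbolic. In an eigenbasis of
$\nabla^2V(z)$ centered at $z$, the unstable eigenvalues $\mu_j$ of
$\nabla b(z)$ are real. The unstable coordinates are $q_j$ for~\eqref{over} and
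$p_j+(\gamma+\mu_j)q_j$ for~\eqref{under}. Write the local stable manifold as
$x^u=h(x^s)$, and put $u=x^u-h(x^s)$. Then
$b\cdot\nabla u=(\operatorname{diag}(\mu_j)+O(|x-z|))u$, and $\nabla_vu$ has
full rank near $z$. So in a fixed neighborhood of $z$, for a large constant $R$,
\[
L\log(R+\beta|u|^2)\ge\frac{c'\beta|u|^2+c'-C\beta|u|^2/R}{R+\beta|u|^2}
\ge c''>0 .
\]
With cutoffs $\omega_{x_0},\omega_z$ supported in these neighborhoods and equal
to $1$ near their centers, put
\[
F=K'(\log\beta)\,U+\sum_{x_0}\omega_{x_0}\log(1+\beta Q)
-\sum_z\omega_z\log(R+\beta|u|^2).
\]
Derivatives of the cutoffs contribute $O(\log\beta)$ to $LF$, on a set where
$|b|$ is bounded below. For large $K'$, \eqref{U} therefore shows that $LF$ is
less than a negative constant outside the balls $B_\ell$. Since
$-C\log\beta\le F\lesssim(1+U)\log\beta$, Dynkin's formula gives (ii).
\end{proof}

\begin{lemma}\label{cycle}
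Suppose that $\E_x\tau\le\mathsf h(1+U(x))$ with $\mathsf h\ge1$, and that the
sets $\Omega$ lie in a fixed compact set. Suppose that in every basin
$p_*Z_0\ge\mathsf p$, and an exit step uses at most $\mathsf s$ trials on
average. Then
\[
\mathcal C(t)\lesssim(\mathsf s+\mathsf h/\mathsf p)
\Big(1+\sum_D\delta_D\,T_D(t)\Big).
\]
\end{lemma}

\begin{proof}
By~\eqref{success}, each test succeeds with probability at least $\mathsf p$.
By~\eqref{U}, the mean of $U$ at the end of a test is bounded. So a
decorrelation step costs $\lesssim\mathsf h/\mathsf p$ on average.

It remains to count the exit steps that start before time $t$. Call an exit
step in $D$ long if $T\ge1/(6\delta_D)$. As
$\lambda_s\le6ce^{-cs}+6\delta_D$, each exit step is long with probability at
least $e^{-7}$, given the past. All but one of the long steps that start before
$t$ also end before $t$. By Theorem~\ref{exact}, their expected number is at
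most $1+6\sum_D\delta_DT_D(t)$.
\end{proof}

From now on we fix a basin and normalize $H(x_0)=U(x_0)=0$. It is convenient to
work with $\psi=g\pi$, since $\hat Lg/g=L^*\psi/\psi$ and
\begin{equation}\label{Theta}
e^{\Xi}L^*e^{-\Xi}=b\cdot\nabla\Xi-\dv b
+\eps\big(|\nabla_v\Xi|^2-\Delta_v\Xi\big).
\end{equation}
For the rejection sampling, \eqref{chain} gives, on $\Omega$,
\begin{equation}\label{env}
c\delta Z_t\,\rho_t\le\delta\pi+|L^*\psi|
+\eps|\nabla\log g|^2\,\psi\,\frac g{\Lambda_t}\,1_{\{g<\Lambda_t\}} .
\end{equation}

\subsection{Proof of Theorem~\ref{cost}(i)}\label{sec:i}

It suffices to prove the bound with $C\eta$ in place of $\eta$, for small
$\eta$ and with $C$ independent of $\eta$. Put $E=E_D-\eta$, $\ell=\sqrt\eta$,
$c=1$ and $\Omega=\{x\in D:H\le E\}$. This set is compact, and $x_0$ is its
only critical point. On $\Omega$ we have $|\nabla V|^2\lesssim H$, so we can
choose $\alpha$ with $|U-H|\le\eta H$. Define
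\[
g=\exp\big(\beta H-\bhi U-(\beta-(1+\eta)\bhi)E\big).
\]
For~\eqref{over} this is~\eqref{gTAD} up to a constant factor. Condition (C1)
holds because $H=E$ on $\partial\Omega$.

By~\eqref{U} and~\eqref{Theta}, $\hat Lg/g\le C_1-c_1\bhi|b|^2$ for some
$C_1>0$. Let
\[
\mathcal K=\{x\in\Omega:c_1\bhi|b|^2\le C_1+1\},\qquad
\delta=(C_1+2)\max_{\mathcal K}g .
\]
Then (C2) holds. The number $h=\max_{\mathcal K}H$ tends to $0$ as
$\bhi\to\infty$, and on $\Omega$
\[
(1-\theta(1+\eta))\beta H\le\log\big(g/g(x_0)\big)\le\beta H .
\]
Hence $H\lesssim h+1/\beta$ on $\{g<\delta\}$, and (C3) holds if $\beta_0$ is
large. Also $\delta\le e^{-(\beta-\bhi)E_D+C\eta\beta}\le1$.

Where $\beta H\le\frac14$ we have $g\le e^{1/4}\delta/2$. Thus
$Z_t\ge Z_0\gtrsim\beta^{-n/2}$. Since $f_0\pi\le1$, Lemma~\ref{test}(iii)
allows $\mathsf p\gtrsim e^{-C\eta\beta}$. Lemma~\ref{hit}(i) gives
$\mathsf h\lesssim e^{C\eta\beta}$.

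Finally, $\psi\le g(x_0)\le\delta$, so the right side of~\eqref{env} is
$\lesssim\beta\delta$. Rejection from the uniform law on a box therefore takes
$\lesssim\beta^{1+n/2}$ trials per draw. An exit step makes at most $6$ draws
on average while $\Lambda_T<1$, and at most one afterwards. So
$\mathsf s\lesssim\beta^{1+n/2}$, and Lemma~\ref{cycle} concludes. \qed

\subsection{Proof of Theorem~\ref{cost}(ii)}\label{sec:ii}

Again it suffices to obtain the exponent $C\eta$ for small $\eta$. Write
$E=\Delta_D$. Condition (C1) asks that $\psi\ge\pi$ on $\partial\Omega$, and
(C2) asks that $\psi$ be a strict supersolution for $L^*$ away from $x_0$. To
keep $\psi(x_0)$ small, we concentrate $\psi$ within distance $\beta^{-1/2}$ of
the paths descending from the lowest saddle points. The cross sections come
from the following lemma.

\begin{lemma}\label{profile}
Let $\mathcal L^*$ be the Fokker--Planck operator of a stable
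Ornstein--Uhlenbeck process which has an invariant density $G$. For large $K$
and any $\eta'>0$, there is a smooth $\Phi$ with
\[
\mathcal L^*\Phi\le\eta'\Phi,\qquad \Phi(y)\asymp(1+|y|)^{-K},\qquad
|\nabla^j\Phi(y)|\lesssim(1+|y|)^{-j}\Phi(y)\quad(j=1,2).
\]
\end{lemma}

\begin{proof}
Let $Q$ be a quadratic Lyapunov function for the drift. For large $K$, we have
$\mathcal L^*(1+Q)^{-K/2}\le0$ outside a ball. The Gaussian $G$ is bounded
below on that ball, and $\mathcal L^*G=0$. So $G$ plus a small positive
multiple of $(1+Q)^{-K/2}$ has the required properties.
\end{proof}

\medskip\noindent{\bf Step 1: the set $\Omega$.}
Let $z$ range over the saddle points on $\partial D$ with $H(z)=E$. In a small
ball $B(z,2r_0)$, the set $\{H<E\}$ has two components, neither of which meets
$\partial D$. We call those lying in $D$ {\em gates}.

For a gate at $z$, let $\xi$ be the unstable linear coordinate of $b$, as in
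the proof of Lemma~\ref{hit}, and let $\mu>0$ be its eigenvalue. Let $\xi'$ be
the unstable linear coordinate of $-\nabla V$, so that $\xi'=\xi$
for~\eqref{over}. The Hessian of $H$ at $z$ is positive definite on
$\ker\xi'$. It is also positive definite on the stable space $\ker\xi$, since
its quadratic form decreases strictly to zero along nonzero stable trajectories
of the linearized flow. Hence, for small $r_0$,
\begin{equation}\label{cone}
H(x)-E\ge c'|x-z|^2-C\min(\xi^2,\xi'^2)\qquad\text{on }B(z,2r_0).
\end{equation}
In particular $\xi$ and $\xi'$ do not vanish on the gate. We orient them to be
positive there.

Let $M$ and $R\ge1$ be constants, fixed below. Let $\Omega$ be the set of
$x\in D$ such that $H(x)\le E+M\beta^{-1}\log\beta$ and such that, if
$|x-z|<r_0$, then $\min(\xi,\xi')\ge R\beta^{-1/2}$ for some gate at $z$.
By~\eqref{cone}, on the part of $\Omega$ attached to a gate,
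\begin{equation}\label{near}
|x-z|^2\lesssim\min(\xi,\xi')^2+M\beta^{-1}\log\beta .
\end{equation}
The stable manifold of $z$ for $-\nabla V$ has the form $\xi'=O(|q-z|^2)$.
Points satisfying~\eqref{near} and $\xi'\ge R\beta^{-1/2}$ lie strictly on the
same side of it as the gate, so they belong to $D$. Away from the points $z$,
the function $H-E$ is bounded below on $\partial D$ by a positive constant.
Hence $\Omega$ is compact for large $\beta$.

In the shell $r_0/2\le|x-z|\le r_0$, points of $D$ with $H\le E+o(1)$ are
within $o(1)$ of a gate, so $\min(\xi,\xi')\gtrsim r_0$ there. Thus
$\partial\Omega$ has two parts: one where $H=E+M\beta^{-1}\log\beta$, and one
where $\min(\xi,\xi')=R\beta^{-1/2}$. On $\Omega$ we have
$H\asymp|x-x_0|^2$, and $|b|$ is bounded below away from $x_0$ and the points
$z$.

\medskip\noindent{\bf Step 2: a rough supersolution.}
Let $Q$ and $\omega_{x_0}$ be as in Lemma~\ref{hit}. Let $\omega_z$ equal $1$ on
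$B(z,r_0/2)$ and vanish outside $B(z,r_0)$. Put $\psi_0=e^{-K_1F}$, where
\[
F=K_0U+\omega_{x_0}\log(Q+R_0/\beta)-\sum_{\text{gates}}\omega_z\log\xi ,
\]
and each term of the sum is taken on its own side of $z$. By~\eqref{near},
$b\cdot\nabla\xi=\mu\xi+O(|x-z|^2)$ lies between $\mu\xi/2$ and $2\mu\xi$.
Derivatives of the cutoffs give bounded terms, on a set where $|b|$ is bounded
below. So for large $K_0$ we have $b\cdot\nabla F\le-c'$ on
$\Omega\cap\{\beta Q\ge R_0\}$, with $c'>0$ independent of $R_0$.

Choose $K_1$ with $K_1c'\ge2+\sup|\dv b|$. If $R^2\ge R_0$, the last term
in~\eqref{Theta} is $O(K_1^2/R_0)+o(1)$. For large $R_0$ we obtain, on $\Omega$,
\begin{equation}\label{psi0}
\beta^{-C_0}\le\psi_0\le\beta^{C_0},\qquad
L^*\psi_0\le-\psi_0\ \text{ where }\beta Q\ge R_0 ,
\end{equation}
with $C_0=K_1+1$. We now fix
\[
m=C_0+n+3,\qquad M=m+C_0,\qquad K\ge\max\big(4M+8,\ (n+3)/\eta\big),
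\]
with $K$ also large enough for Lemma~\ref{profile} and for~\eqref{psi3} below.

\medskip\noindent{\bf Step 3: the descending paths.}
Fix a gate, and write the local unstable manifold of $b$ at $z$ as
$x^s=h(\xi)$, with $h=O(\xi^2)$. In the coordinates $s=\sqrt\beta\,\xi$ and
$y=\sqrt\beta\,(x^s-h(\xi))$ we have, on $\Omega$,
\[
b\cdot\nabla s=(\mu+O(\xi)+o(1))\,s,\qquad
b\cdot\nabla y=(J+O(|x-z|))\,y,
\]
where $J$ is the stable part of $\nabla b(z)$. Also
$\dv b=\mu+\operatorname{tr}J+O(|x-z|)$. For the linearized dynamics, $y$ is a
stable Ornstein--Uhlenbeck process. It has an invariant density, since it is a
quotient of a controllable linear system. Let $\Phi^s$ be given by
Lemma~\ref{profile} for this process, with $\eta'=\eta\mu/4$. (If $n=1$, take
$\Phi^s=1$.) On $\Omega\cap\{\xi\le2\xi_0\}$, the derivative bounds of that
lemma and~\eqref{near} give
\[
\frac{L^*(s^{\eta-1}\Phi^s(y))}{s^{\eta-1}\Phi^s(y)}
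\le(1-\eta)\mu-\mu+\frac{\eta\mu}4+O(\xi_0)+O(1/R)+o(1)\le-\frac{\eta\mu}2 .
\]
Here we have fixed $\xi_0\ll r_0$ small and $R$ large.

Let $x(t)$ solve $\dot x=b(x)$, starting from the point of the unstable
manifold with $\xi=\xi_0$. Since $H$ does not increase along this path, it stays
in $D\cap\{H<E\}$, and it converges exponentially to $x_0$. Choose
$t_*=C\log\beta$, with $C$ independent of $\eta$, so that
$|x(t_*)-x_0|\le\beta^{-1/2}$. Let $\Phi$ be given by Lemma~\ref{profile} for
the linearization at $x_0$, with $\eta'=\eta$, and put
$\Phi_t(x)=\Phi(\sqrt\beta\,(x-x(t)))$.

Let $s_0=\sqrt\beta\,\xi_0$, and let $\psi_1$ be $s^{\eta-1}\Phi^s(y)$ times a
cutoff which decreases from $1$ to $0$ on $s_0\le s\le s_0+1$. On this slab
$\Phi^s(y)\lesssim\Phi_0$ and $b\cdot\nabla s\lesssim s_0$. Hence
\begin{equation}\label{psi1}
L^*\psi_1\le-\tfrac12\eta\mu\,\psi_1+C_1\beta^{\eta/2}\Phi_0 .
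\end{equation}
Next, compare $b(x)-b(x(t))$ with $\nabla b(x_0)(x-x(t))$. This gives
\[
(L^*-\partial_t)\Phi_t\le\big(\eta+C_2|x(t)-x_0|+C_2|x-x(t)|\big)\Phi_t ,
\]
and $|x-x(t)|\Phi_t\le\beta^{-1/4}\Phi_t+O(\beta^{-K/4})$. Define
\[
a(t)=\exp\Big(3\eta t+C_2\int_0^t|x(u)-x_0|\,du\Big)\asymp e^{3\eta t},\qquad
\psi_2=C_1\beta^{\eta/2}\int_0^{t_*}a(t)\Phi_t\,dt .
\]
Put $N=\beta^{\eta/2}e^{3\eta t_*}$, so that $N\le\beta^{C\eta}\le\beta$.
Integration by parts in $t$ yields
\begin{equation}\label{psi2}
L^*\psi_2\le-\eta\psi_2-C_1\beta^{\eta/2}\Phi_0
+O\big(N(1+\beta Q)^{-K/2}\big)+O(\beta^{1-K/4}).
\end{equation}
Finally let $\psi_3=C_3N(1+\beta Q)^{-K/2}$. By~\eqref{Theta}, for large $K$ and
some $R_1\ge R_0$,
\begin{equation}\label{psi3}
L^*\psi_3\le-2\psi_3+O(\beta^{1-K/2})\qquad\text{where }\beta Q\ge R_1 .
\end{equation}
Choose $C_3$ so that $\psi_3$ dominates the third term in~\eqref{psi2}, summed
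over the gates.

\medskip\noindent{\bf Step 4: admissibility.}
Let $c>0$ be smaller than $\eta$ and all the numbers $\eta\mu/2$, and put
\[
\psi=C_4e^{-\beta E}\Big(\beta^{-m}\psi_0+\sum_{\text{gates}}(\psi_1+\psi_2)
+\psi_3\Big),\qquad g=\psi/\pi,\qquad \delta=C_5Ne^{-\beta E}.
\]
On the first part of $\partial\Omega$ we have
$\pi=\beta^{-M}e^{-\beta E}\le e^{-\beta E}\beta^{-m}\psi_0$. On the second,
$s\le s_0$ by~\eqref{near}, and \eqref{cone} gives
$\pi\lesssim e^{-\beta E}e^{-c'\beta|x-z|^2}\lesssim e^{-\beta E}\psi_1$. So
(C1) holds for large $C_4$.

Add~\eqref{psi0}--\eqref{psi3}. The terms in $\Phi_0$ cancel, and the
remainders are $o(\beta^{-M})$, hence $o(\beta^{-m}\psi_0)$. So
$L^*\psi+c\psi\le0$ on $\Omega\cap\{\beta Q\ge R_1\}$. Where $\beta Q\le R_1$ we
have $\pi\asymp1$, and both $\psi$ and $L^*\psi$ are
$\lesssim Ne^{-\beta E}$. So (C2) holds for large $C_5$, and $g\le\delta/2$ on
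that set.

On all of $\Omega$ we have $g\gtrsim\delta(1+\beta Q)^{-K/2}e^{c'\beta Q}$. So
(C3) holds when $\ell$ is a large multiple of $\beta^{-1/2}$. Moreover
$Z_t\ge Z_0\gtrsim\beta^{-n/2}$. Lemmas~\ref{test}(iii) and~\ref{hit}(ii) now
give $\mathsf p\gtrsim1$ and $\mathsf h\lesssim\log\beta$.

\medskip\noindent{\bf Step 5: sampling.}
Let $\mathcal B$ be a fixed box containing $\Omega$. We use the envelope
\begin{multline*}
\bar\psi=e^{-\beta E}\Big(\beta^{-n-1}1_{\mathcal B}+\psi_3\\
+\sum_{\text{gates}}\big(s^{\eta-1}\Phi^s(y)1_{\{R\le s\le s_0+1\}}
+\beta^{\eta/2}\Phi_0+\psi_2\big)\Big).
\end{multline*}
It is a mixture of uniform, power, Gaussian and Student laws, in the
coordinates $x$ or $(s,y)$, so it can be sampled directly. Its mass is
$\lesssim Ne^{-\beta E}\beta^{-n/2}\lesssim\delta Z_t$.

Taking absolute values in the computations of Steps~2--3 shows that, on
$\Omega$,
\[
\delta\pi+\psi+|L^*\psi|+\eps|\nabla\psi|^2/\psi\lesssim\bar\psi .
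\]
For the last term we used that $|\nabla\psi|^2/\psi$ is subadditive in $\psi$.
By~\eqref{env}, it remains to bound
\[
P_t=\beta|\nabla H|^2\,\psi\,(g/\Lambda_t)\,1_{\{g<\Lambda_t\}} .
\]
Since $\psi\ge\beta^{-M}e^{-\beta E}$, we have
$\beta|\nabla H|^2\lesssim\beta H\lesssim t+\log\beta$ on $\{g<\Lambda_t\}$.
Hence $P_t\lesssim(t+\log\beta)\bar\psi$.

When $\Lambda_t=1$ we claim that $P_t\lesssim\beta^{2\eta}\bar\psi$. This is
clear where $g\le1/\beta$, and within distance $\beta^{\eta-1/2}$ of a point
$z$. At any other $x$, we have $H(x)\ge E-C\beta^{-1}\log\beta$. Now consider a
point at distance $r$ from $z$ on the branch of its unstable manifold that
descends to $x_0$. On a ball of radius $c'r$ about this point,
$H\le E-c'r^2$. So $x$ is at distance $\gtrsim\beta^{\eta-1/2}$ from all these
branches. Therefore
\[
\psi(x)\lesssim e^{-\beta E}(\beta^{C_0-m}+\beta^{1-\eta K})
\lesssim\beta^{-n-2}e^{-\beta E},
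\]
and $P_t(x)\lesssim\bar\psi(x)$, which proves the claim.

A draw from $\rho_t$ thus takes $\lesssim t+\log\beta$ trials while
$\Lambda_t<1$. Such draws occur at rate at most $6ce^{-ct}$. There is at most
one draw with $\Lambda_t=1$, and it takes $\lesssim\beta^{2\eta}$ trials. So
$\mathsf s\lesssim\beta^{2\eta}$. Since
$\delta\lesssim\beta^{C\eta}e^{-\beta\Delta_D}$, Lemma~\ref{cycle} completes
the proof. \qed

\section{Conclusion}

The exactness proved in~\cite{AL} for an idealized algorithm can be achieved
with explicit ingredients, for both overdamped and underdamped dynamics, and
without giving up the exponential speedup. In particular, hitting times and
time correlations of the metastable dynamics are reproduced on all time scales.

Three limitations remain. First, checking admissibility requires bounds on the
derivatives of $V$ in each well, in addition to information on the barriers.
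Second, the temperature thresholds in Theorem~\ref{cost} depend on $V$ and on
the dimension, and we make no claim of efficiency when $d$ is large compared to
$\beta\Delta_D$. Third, we have not considered time discretization, either of
the dynamics or of the integral in~\eqref{accept}.

\end{document}
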